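\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\NN}{\mathfrak N}
\newcommand{\m}{\mathfrak m}
\newcommand{\pred}{\mathcal P}
\newcommand{\Ymap}{\mathbf Y}
\newcommand{\Zmap}{\mathbf Z}
\newcommand{\car}{\mathbf 1}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\esp}[1]{\mathbf E\left[#1\right]}
\newcommand{\espi}[2]{\mathbf E_{#1}\left[#2\right]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\title{Invertibility of time changes of the Poisson process: an elementary proof of the entropic criterion}
\author{Claude}
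\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Coutin and Decreusefond showed that, under some integrability conditions, a
  predictable time change of the Poisson process is left invertible exactly when
  the relative entropy of its law equals an explicit energy. We give a short
  proof of a stronger statement: a measurable left inverse always exists, and
  the entropy always equals the energy, whether finite or not. In terms of the
  gaps between jumps, the time change is an increasing triangular map. It can
  therefore be inverted one coordinate at a time, and its entropy is a sum of
  one-dimensional integrals. Neither stochastic calculus nor the Girsanov
  theorem is needed.
\end{abstract}

\medskip
\noindent{Math Subject Classification: 60G55}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

On the Wiener space, with its Wiener measure $\mu$, an adapted drift $\dot u$ of
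finite energy defines a transformation of the sample paths,
\begin{equation*}
  U(\omega)(t)=\omega(t)-\int_0^t\dot u(\omega,s)\dif s,\qquad t\in[0,1].
\end{equation*}
Inverting $U$ is a way to construct strong solutions of the stochastic
differential equation with drift $\dot u$. Üstünel \cite{Ustunel09,Ustunel14}
proved that
\begin{equation}
  \label{eq:wiener}
  H(U^{\#}\mu\,|\,\mu)\le\frac12\,\espi{\mu}{\int_0^1\dot u(s)^2\dif s},
\end{equation}
with equality if and only if $U$ is almost surely left invertible; see
\cite{Lassalle,Hartmann} for extensions. Here $H$ is the relative entropy and
$U^{\#}\mu$ is the image of $\mu$ under $U$. Tsirelson's drift \cite{Tsirelson}
shows that the inequality can be strict.

Coutin and Decreusefond \cite{CD} carried this theory over to a unit rate Poisson
process $N$, with law $\pi$. The drift is replaced by a clock
$y(t)=\int_0^t\dot y(s)\dif s$, where $\dot y$ is positive and predictable in the
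filtration of $N$. The map $U$ is replaced by $\Ymap:N\mapsto N\circ y^*$, where
$y^*$ is the inverse of $y$. Their main result, the entropic criterion
\cite[Theorem~3.9]{CD}, states under some integrability conditions that
\begin{equation}
  \label{eq:poisson}
  H(\Ymap^{\#}\pi\,|\,\pi)\le
  \espi{\pi}{\int_0^\infty\Bigl(\dot y^*(s)\log\dot y^*(s)-\dot y^*(s)+1\Bigr)\dif s},
\end{equation}
with equality if and only if $\Ymap$ is left invertible. Their proof, the only
earlier one we know, follows the Wiener model. It rests on the Girsanov theorem
for point processes, a quasi-invariance theorem, rules for composing stochastic
integrals with $\Ymap$, and the equality case of the conditional Jensen
inequality.

We show that there is no Poisson counterpart to Tsirelson's example:
\emph{$\Ymap$ always has a left inverse and \eqref{eq:poisson} is always an
equality} (Theorem~\ref{thm:main}). Let $\tau_1,\tau_2,\dots$ be the gaps between
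the jumps of $N$. By predictability, the $n$-th gap of $N\circ y^*$ has the form
\begin{equation*}
  \xi_n=A_n(\tau_1,\dots,\tau_{n-1};\tau_n),
\end{equation*}
where $A_n$ is strictly increasing in its last variable. These equations can be
solved one after the other, which gives the inverse. It follows that, given
$\xi_1,\dots,\xi_{n-1}$, the variable $\xi_n$ is a known increasing function of
one exponential variable. The entropy of such a law is computed by a change of
variable, and summing over $n$ gives the right-hand side of \eqref{eq:poisson}.

The tools are classical. Solving for the jump times in succession is the inverse
method for simulating point processes \cite[Algorithm~7.4.III]{DVJ}, and the
total hazard construction of reliability theory \cite{Norros,SS}. Coutin and
Decreusefond use this recursion themselves, to prove pathwise uniqueness for
Hawkes equations \cite[Theorem~5.5]{CD}, but do not apply it to their criterion.
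The same triangular change of variables gives the elementary proof of the
time-rescaling theorem in \cite{BBVKF}. Computing the entropy of a monotone image
of the exponential law, and then tensorizing, goes back to Talagrand
\cite{Talagrand}; see also \cite[Section~6]{BK}, and \cite{BKM} for triangular
maps. Formulas for the entropy of a point process in terms of its own intensity
can be found in \cite{Mandl,Leonard}; we do not use them. Our contribution is the
observation that the triangular structure settles both sides of the criterion,
with no integrability condition. Everything needed beyond basic measure theory
and the discrete martingale convergence theorem is proved below.

Section~\ref{sec:changes} recalls the chain rule for the entropy, treats a single
gap, and puts a random time change in triangular form.
Section~\ref{sec:invertibility} constructs the inverse, proves the entropy
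identity, and deduces the criterion of \cite{CD}.

\section{Changes of time and changes of variables}
\label{sec:changes}

\subsection{Preliminaries}

We keep the setting and most of the notation of \cite{CD}. Let $E=(0,\infty)$ and
let $\gamma(\mathrm ds)=e^{-s}\dif s$ be the exponential law on $E$. For a
sequence $x=(x_n,\,n\ge1)$, we write $x_{<n}=(x_1,\dots,x_{n-1})$. The set $E^0$
is a single point.

\begin{definition}
  A configuration $\omega\in\NN$ is a sequence of atoms
  $0<T_1(\omega)<T_2(\omega)<\cdots$ tending to infinity. We put $T_0=0$. The
  gaps and the counting process are
  \begin{equation*}
    \tau_n=T_n-T_{n-1},\qquad N(t)=\#\{n\ge1:\ T_n\le t\}.
  \end{equation*}
  Let $\mathcal N_t=\sigma(N(s),\,s\le t)$, without completion. A process is
  predictable if it is measurable for the $\sigma$-field on $\NN\times\R^+$
  generated by the left-continuous processes adapted to
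  $\mathcal N=(\mathcal N_t,\,t\ge0)$.
\end{definition}

The gaps identify $(\NN,\mathcal N_\infty)$ with the Borel subset of $E^{\N}$
formed by the sequences with infinite sum. The Poisson law is then
$\pi=\gamma^{\otimes\N}$.

\begin{definition}
  For probability measures $\nu$ and $\mu$ on the same space, we set
  $H(\nu\,|\,\mu)=\int\rho\log\rho\dif\mu$ if $\nu$ has a density $\rho$ with
  respect to $\mu$, and $H(\nu\,|\,\mu)=\infty$ if it has none.
\end{definition}

The next lemma is the usual chain rule (see for instance \cite{Gray}). We recall
its proof for completeness.

\begin{lemma}[Chain rule]
  \label{lem:chain}
  Let $\xi=(\xi_n,\,n\ge1)$ be a random element of $E^{\N}$ with law $\nu$.
  Suppose that the conditional law $\kappa_n(u)$ of $\xi_n$ given $\xi_{<n}=u$
  has a $\gamma$-density $k_n(u,\cdot)$, where $k_n$ is Borel on $E^n$. Then, in
  $[0,\infty]$,
  \begin{equation*}
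    H(\nu\,|\,\pi)=\sum_{n\ge1}\esp{H\bigl(\kappa_n(\xi_{<n})\,|\,\gamma\bigr)}.
  \end{equation*}
\end{lemma}

\begin{proof}
  The product $\rho_n=k_1\cdots k_n$, with $\rho_0=1$, is the density of $\nu$
  with respect to $\pi$ on the first $n$ coordinates, so it is a
  $\pi$-martingale. In the identity
  \begin{equation*}
    \rho_n\log\rho_n=k_n\,\rho_{n-1}\log\rho_{n-1}+\rho_{n-1}\,k_n\log k_n,
  \end{equation*}
  each term has an integrable negative part, because $x\log x\ge-1/e$.
  Integrating it shows that $h_n=\espi{\pi}{\rho_n\log\rho_n}$ is the $n$-th
  partial sum of the series. Jensen's inequality gives $h_n\le H(\nu\,|\,\pi)$.
  Conversely, if $\sup_nh_n<\infty$, then $(\rho_n)$ is uniformly integrable and
  converges almost surely to a density of $\nu$. Fatou's lemma then gives
  $H(\nu\,|\,\pi)\le\sup_nh_n$.
\end{proof}

\subsection{Deterministic time changes}

\begin{definition}
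  A \emph{speed} is a Borel function $a:E\to E$ which is integrable on bounded
  intervals. Its primitive $A(s)=\int_0^sa(r)\dif r$ is an increasing
  homeomorphism from $E$ onto $(0,A(\infty))$. We denote the inverse by $A^{-1}$
  and put $A^{-1}(v)=1$ for $v\ge A(\infty)$.
\end{definition}

For a speed $a$ and any Borel $f\ge0$, the change of variable formula reads
\begin{equation}
  \label{eq:cov}
  \int_0^{A(\infty)}f(v)\dif v=\int_0^\infty f\bigl(A(s)\bigr)\,a(s)\dif s.
\end{equation}
We use the two non-negative functions
\begin{equation*}
  \m(x)=(1+x)\log(1+x)-x\quad(x\ge-1),\qquad \ell(x)=x-1-\log x\quad(x>0),
\end{equation*}
where $0\log0=0$. They are related by $\ell(x)=x\,\m(1/x-1)$.

\begin{lemma}[Entropy of one gap]
  \label{lem:gap}
  Let $a$ be a speed and let $\tau$ have law $\gamma$. The law $A^{\#}\gamma$ of
  $A(\tau)$ has the $\gamma$-density
  \begin{equation}
    \label{eq:density}
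    k(v)=\frac{\exp\bigl(v-A^{-1}(v)\bigr)}{a\bigl(A^{-1}(v)\bigr)}\,\car_{\{v<A(\infty)\}},
  \end{equation}
  and, in $[0,\infty]$,
  \begin{equation}
    \label{eq:gap}
    H(A^{\#}\gamma\,|\,\gamma)=\esp{\int_0^\tau\ell\bigl(a(s)\bigr)\dif s}.
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{eq:cov}, $\int gk\dif\gamma=\int g\circ A\dif\gamma$ for every Borel
  $g\ge0$, which proves \eqref{eq:density}. Since $\mathbf P(\tau>s)=e^{-s}$ is
  also the density of $\tau$, Fubini's theorem gives
  \begin{equation*}
    \esp{\int_0^\tau g(s)\dif s}=\esp{g(\tau)}.
  \end{equation*}
  In particular $\esp{A(\tau)}=\esp{a(\tau)}$, and the right-hand side of
  \eqref{eq:gap} is $\esp{\ell(a(\tau))}$. The left-hand side is the expectation
  of
  \begin{equation*}
    \log k\bigl(A(\tau)\bigr)=A(\tau)-\tau-\log a(\tau)
    =\ell\bigl(a(\tau)\bigr)+\bigl[A(\tau)-a(\tau)\bigr]+\bigl[1-\tau\bigr].
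  \end{equation*}
  If $\esp{a(\tau)}<\infty$, the two brackets are integrable with mean zero, and
  \eqref{eq:gap} follows.

  If $\esp{a(\tau)}=\infty$, both sides of \eqref{eq:gap} are infinite. For the
  right-hand side, use $\ell(x)\ge x/2-1$. For the left-hand side, take $p=k(v)$
  and $q=v/2$ in Young's inequality $pq\le p\log p-p+e^q$. Integration against
  $\gamma$ gives $\frac12\esp{A(\tau)}\le H(A^{\#}\gamma\,|\,\gamma)+1$.
\end{proof}

\subsection{Random time changes}

\begin{definition}
  For a predictable process $\dot y$ with values in $E$, let
  \begin{equation*}
    y(t)=\int_0^t\dot y(s)\dif s,\qquad y^*(t)=\inf\{s:\ y(s)>t\},\qquad
    Y(t)=N\bigl(y^*(t)\bigr).
  \end{equation*}
  We write $\dot y\in\pred^{++}(\mathcal N,\pi)$ if, $\pi$-a.s., $y(t)<\infty$
  for all $t\ge0$ and $y(\infty)=\infty$. In this case $y$ is almost surely a
  homeomorphism of $\R^+$ with inverse $y^*$, and $Y$ is the counting process of
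  the configuration $\Ymap(\omega)$ with atoms $y(\omega,T_n(\omega))$, $n\ge1$.
  On the exceptional null set we put $\Ymap(\omega)=\omega$. We denote the gaps
  of $Y$ by $\xi_n=\tau_n\circ\Ymap$.
\end{definition}

Let $\dot y\in\pred^{++}(\mathcal N,\pi)$, and apply \eqref{eq:cov} path by path
with $a=\dot y$. The choice $f=\car_{(0,t]}/(\dot y\circ y^*)$ shows that $y^*$
is absolutely continuous, with derivative $\dot y^*=1/(\dot y\circ y^*)$. The
choice $f=\m(\dot y^*-1)$ then gives the identity, also noted in \cite{CD},
\begin{equation}
  \label{eq:energy}
  \int_0^\infty\m\bigl(\dot y^*(s)-1\bigr)\dif s
  =\int_0^\infty\ell\bigl(\dot y(t)\bigr)\dif t,\qquad\pi\text{-a.s.}
\end{equation}

The following description of a predictable process between two jumps is well
known \cite{Jacod}.

\begin{lemma}[Triangular form]
  \label{lem:triangular}
  Let $\dot y\in\pred^{++}(\mathcal N,\pi)$. There are Borel functions
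  $a_n:E^{n-1}\times E\to E$ such that every $a_n(x;\cdot)$ is a speed and,
  $\pi$-a.s.,
  \begin{equation}
    \label{eq:between}
    \dot y(T_{n-1}+s)=a_n(\tau_{<n};s)\qquad\text{for all }n\ge1\text{ and }0<s\le\tau_n.
  \end{equation}
  Consequently, if $A_n(x;\cdot)$ is the primitive of $a_n(x;\cdot)$, then
  \begin{equation}
    \label{eq:triangular}
    \xi_n=A_n(\tau_{<n};\tau_n)\qquad\text{for all }n\ge1,\ \pi\text{-a.s.}
  \end{equation}
\end{lemma}

\begin{proof}
  Let $t>0$, and suppose that $\omega$ and $\omega'$ have the same atoms in
  $(0,t)$. An adapted process $X$ satisfies $X(\omega,r)=X(\omega',r)$ for $r<t$.
  Hence $X(\omega,t)=X(\omega',t)$ for every left-continuous adapted $X$, and
  therefore for every predictable $X$. Define $a_n(x;s)$ as the value of $\dot y$
  at time $x_1+\dots+x_{n-1}+s$ on the configuration with gaps
  $(x_1,\dots,x_{n-1},s,1,1,\dots)$. This function is Borel, and the preceding
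  observation with $t=T_{n-1}+s$ gives \eqref{eq:between}.

  For an integer $j\ge1$, let $B_{n,j}=\{x:\ \int_0^ja_n(x;s)\dif s=\infty\}$. We
  have $y(T_n)=\infty$ on the event $\{\tau_{<n}\in B_{n,j},\ \tau_n>j\}$, whose
  probability is $e^{-j}\,\pi(\tau_{<n}\in B_{n,j})$. So
  $\pi(\tau_{<n}\in B_{n,j})=0$. Replacing $a_n(x;\cdot)$ by $1$ for
  $x\in\bigcup_jB_{n,j}$ makes every $a_n(x;\cdot)$ a speed and preserves
  \eqref{eq:between} almost surely. Finally, \eqref{eq:triangular} follows by
  integration, since $\xi_n=y(T_n)-y(T_{n-1})$.
\end{proof}

\section{Invertibility}
\label{sec:invertibility}

We use the notion of left invertibility of \cite[Definition~3.1]{CD}.

\begin{definition}
  The map $\Ymap$ is left invertible if $\Ymap^{\#}\pi\ll\pi$ and some measurable
  $\Zmap:\NN\to\NN$ satisfies $\Zmap\circ\Ymap=\Id_{\NN}$, $\pi$-a.s.
\end{definition}

We come to the main theorem. Its first part is obtained by solving the system
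\eqref{eq:triangular}. The solution shows that conditioning on the first gaps of
$Y$ is the same as conditioning on the first gaps of $N$, and this reduces the
second part to Lemma~\ref{lem:gap}.

\begin{theorem}
  \label{thm:main}
  For every $\dot y\in\pred^{++}(\mathcal N,\pi)$, the following hold.
  \begin{enumerate}
    \item There is a measurable $\Zmap:\NN\to\NN$ such that
          $\Zmap\circ\Ymap=\Id_{\NN}$, $\pi$-a.s.
    \item In $[0,\infty]$,
          \begin{equation}
            \label{eq:main}
            H(\Ymap^{\#}\pi\,|\,\pi)
            =\espi{\pi}{\int_0^\infty\m\bigl(\dot y^*(s)-1\bigr)\dif s}.
          \end{equation}
  \end{enumerate}
\end{theorem}

\begin{proof}
  1. Let $a_n$ and $A_n$ be given by Lemma~\ref{lem:triangular}. The inverse
  $A_n^{-1}(x;v)$ in the last variable is jointly Borel: for $v<A_n(x;\infty)$,
  the inequality $A_n^{-1}(x;v)<s$ means $v<A_n(x;s)$. Starting from the empty
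  sequence $G_0$, define Borel maps $G_n:E^n\to E^n$ by
  \begin{equation*}
    G_n(u,v)=\Bigl(G_{n-1}(u),\ A_n^{-1}\bigl(G_{n-1}(u);v\bigr)\Bigr),
    \qquad u\in E^{n-1},\ v\in E.
  \end{equation*}
  By \eqref{eq:triangular} and induction on $n$,
  \begin{equation}
    \label{eq:inverse}
    G_n(\xi_1,\dots,\xi_n)=(\tau_1,\dots,\tau_n)\qquad\text{for all }n\ge1,\ \pi\text{-a.s.}
  \end{equation}
  Each $G_n$ extends the previous one, so together they define a Borel map
  $G:E^{\N}\to E^{\N}$. Put $\Zmap(\omega)=G(\omega)$ if $G(\omega)\in\NN$, and
  $\Zmap(\omega)=\omega$ otherwise. By \eqref{eq:inverse},
  $\Zmap\circ\Ymap=\Id_{\NN}$ almost surely.

  2. By \eqref{eq:triangular}, $\xi_{<n}$ is almost surely a Borel function of
  $\tau_{<n}$, so it is independent of $\tau_n$. By \eqref{eq:triangular} and
  \eqref{eq:inverse}, $\xi_n=A_n(G_{n-1}(\xi_{<n});\tau_n)$. The conditional law
  of $\xi_n$ given $\xi_{<n}=u$ is therefore
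  \begin{equation*}
    \kappa_n(u)=A_n\bigl(G_{n-1}(u);\cdot\bigr)^{\#}\gamma,
  \end{equation*}
  and its density \eqref{eq:density} is Borel in $(u,v)$. We now apply
  Lemma~\ref{lem:chain} with \eqref{eq:inverse}, then Lemma~\ref{lem:gap}
  conditionally on $\tau_{<n}$, and then \eqref{eq:between}:
  \begin{align*}
    H(\Ymap^{\#}\pi\,|\,\pi)
     & =\sum_{n\ge1}\espi{\pi}{H\bigl(A_n(\tau_{<n};\cdot)^{\#}\gamma\,\big|\,\gamma\bigr)} \\
     & =\sum_{n\ge1}\espi{\pi}{\int_0^{\tau_n}\ell\bigl(a_n(\tau_{<n};s)\bigr)\dif s}       \\
     & =\sum_{n\ge1}\espi{\pi}{\int_{T_{n-1}}^{T_n}\ell\bigl(\dot y(t)\bigr)\dif t}
       =\espi{\pi}{\int_0^\infty\ell\bigl(\dot y(t)\bigr)\dif t}.
  \end{align*}
  The last equality holds because $\ell\ge0$ and $T_n\to\infty$. By
  \eqref{eq:energy}, this is \eqref{eq:main}.
\end{proof}

It remains to compare this with the exact statement of \cite[Theorem~3.9]{CD}.
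That theorem concerns a positive predictable $\dot y$ whose change of time $y^*$,
finite $\pi$-a.s., satisfies
\begin{equation}
  \label{eq:finite}
  \espi{\pi}{\int_0^\infty\m\bigl(\dot y^*(s)-1\bigr)\dif s}<\infty.
\end{equation}
It makes two further assumptions. First, under the law $\pi_y$ for which $N$ has
compensator $y$, the process $y$ is almost surely finite and unbounded, with
$\int_0^\infty(1-\sqrt{\dot y(s)})^2\dif s<\infty$. Second, the Girsanov
exponential $\Lambda_y$ has mean one under $\pi$. The conclusions are that
\eqref{eq:poisson} holds when $\Ymap^{\#}\pi\ll\pi$, and that left invertibility
is equivalent to \eqref{eq:main}. We need neither of the two further assumptions.

\begin{corollary}[Entropic criterion]
  \label{cor:criterion}
  Let $\dot y$ be a positive predictable process such that $y^*$ is $\pi$-a.s.
  finite and \eqref{eq:finite} holds. Then $\Ymap^{\#}\pi\ll\pi$, the map $\Ymap$
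  is left invertible, and \eqref{eq:main} holds. In particular,
  \eqref{eq:poisson} holds, and it is an equality if and only if $\Ymap$ is left
  invertible.
\end{corollary}

\begin{proof}
  We check that $\dot y\in\pred^{++}(\mathcal N,\pi)$. Since $y^*$ is finite,
  $y(\infty)=\infty$. On a path where $y(t_0)=\infty$ for some finite $t_0$, we
  have $y^*\le t_0$, hence $\int_0^\infty\dot y^*(s)\dif s\le t_0$. Then
  $\dot y^*\le1/2$ on a set of infinite Lebesgue measure, and on this set
  $\m(\dot y^*-1)\ge\m(-1/2)>0$. By \eqref{eq:finite}, such paths form a
  $\pi$-null set.

  So Theorem~\ref{thm:main} applies. By \eqref{eq:main} and \eqref{eq:finite} the
  entropy is finite, which gives $\Ymap^{\#}\pi\ll\pi$. The first part of the
  theorem supplies the left inverse.
\end{proof}

\begin{remark}
  The left inverse is itself a predictable time change, which is the form it
  takes in \cite{CD}. For $0<v\le\tau_n$, put
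  \begin{equation*}
    \dot z(T_{n-1}+v)=\frac1{a_n\bigl(x;A_n^{-1}(x;v)\bigr)},
    \qquad\text{where }x=G_{n-1}(\tau_{<n}),
  \end{equation*}
  and let $\dot z(0)=1$. On $(T_{n-1},T_n]$, this is a positive Borel function of
  time and of $T_1,\dots,T_{n-1}$, so $\dot z$ is predictable. By
  \eqref{eq:between} and \eqref{eq:inverse}, for almost every $\omega$,
  \begin{equation*}
    \dot z\bigl(\Ymap(\omega),t\bigr)=\frac1{\dot y\bigl(\omega,y^*(\omega,t)\bigr)}
    \qquad\text{for all }t>0.
  \end{equation*}
  Hence $z(Y,\cdot)=y^*(N,\cdot)$, and $N(t)=Y\bigl(z^*(Y,t)\bigr)$ for all $t$.
\end{remark}

\begin{remark}
  Corollary~\ref{cor:criterion} covers time changes excluded from
  \cite[Theorem~3.9]{CD}, and these need not have a right inverse. Take
  $\dot y(t)=e^{-t}$ for $t\le T_1$ and $\dot y(t)=1$ afterwards. Then
  $\xi_1=1-e^{-\tau_1}$ is uniform on $(0,1)$ and the other gaps are unchanged.
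  The two sides of \eqref{eq:main} are $\int_0^1v\dif v$ and
  $\espi{\pi}{\ell(e^{-\tau_1})}$, and both equal $1/2$. The Girsanov exponential
  $\Lambda_y=\dot y(T_1)\,e^{T_1-y(T_1)}=e^{-\xi_1}$ has mean $1-e^{-1}<1$. There
  is no right inverse, because the range of $\Ymap$ misses the event
  $\{T_1\ge1\}$, which has positive probability.
\end{remark}

\end{document}
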